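\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Joint similarity and the Kreiss theorem]
{Joint similarity and the Kreiss theorem for commuting families of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of joint similarity to contractions for arbitrary
commuting families of $n\times n$ matrices. Such a family is jointly similar
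to contractions if and only if its members satisfy the Kreiss resolvent
condition with a common constant $K$. The contractions can be chosen to have
a commuting unitary dilation, and the similarity can be chosen with condition
number at most $C_nK^{\lfloor\log_2n\rfloor}$, where $C_n$ depends only on
$n$. The exponent is best possible for every $n$. Joint similarity was
previously known for finite families, and for infinite families under
additional hypotheses, by work of Clou\^atre and Mbacke. The main tool is a
theorem which shortens products of commuting matrices to
$\lfloor\log_2n\rfloor$ factors. We give applications to subhomogeneous
$C^*$-algebras and to compact families of quasi-compact operators.
\end{abstract}

\maketitle

\section*{Introduction}

All vector spaces in this paper are complex. We write $B(\cH)$ for the bounded
operators on a Hilbert space $\cH$, and $M_n:=B(\CC^n)$. A family
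$\cF\subset B(\cH)$ is {\it jointly similar to contractions} if a single
invertible operator $Y$ satisfies $\|YTY^{-1}\|\leq1$ for all $T\in\cF$. The
{\it condition number} of the similarity is $\|Y\|\|Y^{-1}\|$. A commuting
family $\cF$ has a {\it unitary dilation} if there are commuting unitaries
$U_T$, $T\in\cF$, on a Hilbert space containing $\cH$ such that
$$
T_1\cdots T_m=P_\cH U_{T_1}\cdots U_{T_m}|_\cH,\qquad
T_1,\ldots,T_m\in\cF,\ m\geq1.
$$
For a nonempty family of operators on a nonzero Banach space, the {\it power
bound} and the {\it Kreiss constant} are
$$
M(\cF):=\sup_{T\in\cF}\,\sup_{k\geq0}\|T^k\|,\qquad
K(\cF):=\sup_{T\in\cF}\,\sup_{|z|<1}\,(1-|z|)\|(I-zT)^{-1}\|,
$$
with $K(\cF):=\infty$ if one of the inverses does not exist. The Neumann series
gives $1\leq K(\cF)\leq M(\cF)$. Both constants look at one member of $\cF$ at
a time.

The Kreiss matrix theorem \cite{Kr} says that if $\cF\subset M_n$ and
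$K(\cF)<\infty$, then each member of $\cF$ is similar to a contraction, with a
condition number bounded in terms of $n$ and $K(\cF)$. The similarity varies
with the member. The joint similarity problem asks when one similarity serves
a whole commuting family.

For finitely many commuting operators of spectral radius less than one, this
is always the case. This is a several-variable form of Rota's theorem \cite{R};
see \cite{FS}, \cite{Po} and, for a recent treatment, \cite{SSS}. When the
spectra reach the unit circle the situation changes: Pisier \cite{Pi} found two
commuting operators which are each similar to a contraction but are not jointly
similar to contractions. Clou\^atre and Mbacke \cite{CM} showed that there is
no such example in finite dimensions. They proved that a finite commuting
family of power bounded matrices is jointly similar to contractions, and they
extended this to infinite families which satisfy additional uniformity
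conditions. The result for finite families was recently carried over to compact
operators in \cite{Comp}.

This leaves two questions. Exactly which commuting families of matrices are
jointly similar to contractions? Can the condition number be bounded, as in
the theorem of Kreiss, in terms of $n$ and $K(\cF)$ alone? The second question
has content even for finite families, because the obvious bound for a product
of powers of $d$ members is $M(\cF)^d$. We answer both questions and find the
exact order of growth in $K(\cF)$. It is governed by the integer
$$
\ell(n):=\lfloor\log_2n\rfloor.
$$

In Section 1, we study products of elements taken from commuting bounded
semigroups on an $n$-dimensional space. When it is applied to a fixed vector,
such a product is a bounded combination of products with only $\ell(n)$
factors. As a consequence, for any commuting family $\cF$ on an
$n$-dimensional normed space,
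$$
\|T_1\cdots T_m\|\leq(2n)^{c\log(2n)}\,M(\cF)^{\ell(n)},\qquad
T_1,\ldots,T_m\in\cF,
$$
where $c$ is an absolute constant. The proof exchanges one subproduct for
another in order to remove factors. An exchange of this kind was used by
Eisenbrand and Shmonin \cite{ES} to find sparse representations in integer
cones.

In Section 2, we prove a von Neumann inequality on the polydisc for commuting
operators on an $n$-dimensional normed space, each of which satisfies the
one-variable inequality. The constant does not depend on the number of
variables. Some constant is needed even for contractions in $M_n$, by the
examples of Kaijser and Varopoulos \cite{Va}. The closest earlier result is due
to Hartz, Richter, and Shalit \cite{HRS}, who obtained an inequality with a
constant depending only on $n$ for commuting row contractions of matrices and
the Euclidean ball. Like them, we remove one joint eigenvalue at a time by a
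division of Gleason type.

In Section 3, we combine these results. We prove that a commuting family
$\cF\subset M_n$ is jointly similar to contractions if and only if
$K(\cF)<\infty$. In this case there is an invertible matrix $Y$ such that
$Y\cF Y^{-1}$ has a unitary dilation and
$$
\|Y\|\|Y^{-1}\|\leq C_n\,K(\cF)^{\min\{d,\,\ell(n)\}},
$$
where $d\leq\infty$ is the number of members of $\cF$. The exponent is optimal
for all $n$ and $d$. Our proof gives $C_n\leq(2n)^{cn}$ with an absolute
constant $c$. We do not determine the best dependence of $C_n$ on $n$.

Section 4 concerns operators on infinite dimensional spaces. The same estimate
holds in every $C^*$-algebra whose irreducible representations have dimension
at most $n$. We also characterize joint similarity to contractions for norm
compact commuting families of operators with essential spectral radius less
than one. This contains the similarity theorem of \cite{Comp} mentioned above.

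\bigskip

\section{Short products in commuting semigroups}

The aim of this section is to reduce products of arbitrary length to products
of $\ell(n)$ factors. Only linear dependence and a comparison of volumes are
used.

Let $V$ be a vector space of dimension at most $n$. Let $\cS_1,\ldots,\cS_d$ be
bounded semigroups of linear maps on $V$, each containing the identity, such
that the elements of $\cS_i$ commute with those of $\cS_j$ for $i\neq j$. Fix
$x\in V$. For $k\geq0$, let $W_k$ be the closed absolutely convex hull of the
vectors
$$
s_1\cdots s_dx,\qquad s_i\in\cS_i,\quad \#\{i:\ s_i\neq I\}\leq k,
$$
and put $W:=W_d$. These sets are compact and increase with $k$. We have
$sW\subset W$ for all $s\in\cS_i$. Adding copies of the semigroup $\{I\}$ to
the list changes none of the sets, so $d$ may be assumed as large as we wish.

\begin{theorem}\label{short}
There are numbers $D_n\leq(2n)^{c\log(2n)}$, where $c$ is an absolute constant,
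such that
$$
W\subset D_nW_{\ell(n)}
$$
for all $V$, $d$, $\cS_1,\ldots,\cS_d$, and $x$ as above.
\end{theorem}

\begin{proof}
We may assume that $x\neq0$. Let $s_1,\ldots,s_k$ come from $k$ different
semigroups in the list, and put $y:=s_1\cdots s_kx$. To show that $W_k$ lies in
a closed absolutely convex set, it is enough to show that every such $y$ does.
For $A\subset\{1,\ldots,k\}$, write $s_A:=\prod_{i\in A}s_i$ and let $A^c$ be
the complement of $A$. In the product $s_{A^c}s_B$, each $s_i$ has exponent
$0$, $1$, or $2$, and the exponent is $0$ exactly when $i\in A\setminus B$.
Hence
\begin{equation}\label{exchange}
s_{A^c}s_Ax=y\quad\text{ and }\quad s_{A^c}s_Bx\in W_{k-|A\setminus B|}.
\end{equation}
We also use the following fact, which is proved by iteration. If $X$ is
bounded and $Z$ is closed and absolutely convex, then
\begin{equation}\label{absorb}
X\subset Z+\tfrac12X\quad\Longrightarrow\quad X\subset2Z.
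\end{equation}

{\it Step 1: reduction to $10n^2$ factors.} Give the linear span of $W$ the
norm whose unit ball is $W$. This space has real dimension at most $2n$. Let
$k\geq2n$, and let $\delta$ be the least distance between $s_Ax$ and $s_Bx$
over all $A\neq B$. All these vectors lie in $W$. If $\delta>0$, the $2^k$ open
balls of radius $\delta/2$ around them are disjoint and lie in
$(1+\delta/2)W$, so $2^k\leq(1+2/\delta)^{2n}$. In all cases,
$$
\delta\leq\frac{2}{2^{k/(2n)}-1}\leq\epsilon_k:=4\cdot2^{-k/(2n)}.
$$
Choose a pair $A\neq B$ at distance $\delta$, ordered so that
$A\setminus B\neq\emptyset$. By \eqref{exchange} and the invariance of $W$,
$$
y=s_{A^c}s_Bx+s_{A^c}(s_Ax-s_Bx)\in W_{k-1}+\epsilon_kW.
$$
Thus $W_k\subset W_{k-1}+\epsilon_kW$. Since
$$
\sum_{k>10n^2}\epsilon_k\leq\frac{8n}{\log2}\,2^{-5n}<\frac12,
$$
we get $W\subset W_{10n^2}+\frac12W$. Now \eqref{absorb} gives
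\begin{equation}\label{first}
W\subset2W_{10n^2}.
\end{equation}

{\it Step 2: reductions which cost a factor $n$.} Suppose that
$A_0,\ldots,A_n\subset\{1,\ldots,k\}$ satisfy $|A_p\setminus A_q|\geq r$
whenever $p\neq q$. The $n+1$ vectors $s_{A_p}x$ are linearly dependent.
Dividing a linear relation by its largest coefficient, we find an index $p$
with
$$
s_{A_p}x=\sum_{q\neq p}c_qs_{A_q}x,\qquad |c_q|\leq1.
$$
Apply $s_{A_p^c}$ and use \eqref{exchange}. The result is
$W_k\subset nW_{k-r}$.

We make two choices of the sets. First, choose them independently and
uniformly at random. Then $|A_p\setminus A_q|$ is binomial with parameters $k$
and $1/4$. By Hoeffding's inequality, it is at most $k/8$ with probability at
most $e^{-k/32}$. If $k\geq64\log(n+1)$, then $n(n+1)e^{-k/32}<1$, and
therefore
\begin{equation}\label{fraction}
W_k\subset nW_{k-\lceil k/8\rceil}\qquad\text{if }\ k\geq64\log(n+1).
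\end{equation}
Second, choose distinct sets of cardinality $\lfloor k/2\rfloor$. This gives
\begin{equation}\label{one}
W_k\subset nW_{k-1}\qquad\text{if }\ \binom{k}{\lfloor k/2\rfloor}>n.
\end{equation}

{\it Step 3: the last few factors.} Suppose only that $2^k>n$. There is a
nontrivial relation $\sum_Bc_Bs_Bx=0$, where $B$ runs over all subsets of
$\{1,\ldots,k\}$. Put $t:=1/(3k)$ and choose $A$ for which $|c_A|t^{-|A|}$ is
largest. Then
$$
y=-\sum_{B\neq A}\frac{c_B}{c_A}\,s_{A^c}s_Bx,\qquad
\left|\frac{c_B}{c_A}\right|\leq t^{|B|-|A|}.
$$
Note that $(1+t)^k\leq e^{1/3}<3/2$. For $B\supsetneq A$, the vector
$s_{A^c}s_Bx$ lies in $W_k$, and the moduli of the corresponding coefficients
have sum at most $(1+t)^k-1<1/2$. For every other $B$, the vector lies in
$W_{k-1}$, and the moduli have sum at most $t^{-k}(1+t)^k$. Hence
$W_k\subset\frac32(3k)^kW_{k-1}+\frac12W_k$. By \eqref{absorb},
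\begin{equation}\label{last}
W_k\subset3(3k)^kW_{k-1}\qquad\text{if }\ k>\ell(n).
\end{equation}

{\it Step 4: the total cost.} Put $L:=1+64\log(n+1)$. Start from \eqref{first}
and apply \eqref{fraction} until $k<64\log(n+1)$. This takes $O(L)$ steps.
Then lower $k$ by one at a time until $k=\ell(n)$, using \eqref{one} whenever
it applies and \eqref{last} otherwise. There are at most $L$ uses of
\eqref{one}. When \eqref{last} is used, we have
$$
n<2^k\leq(k+1)\binom{k}{\lfloor k/2\rfloor}\leq Ln,
$$
which holds for at most $1+\log_2L$ values of $k$. The product of all the
factors is therefore at most
$$
2\,n^{O(L)}\left(3(3L)^L\right)^{1+\log_2L}=e^{O(L^2)},
$$
with absolute implied constants.
\end{proof}

\begin{corollary}\label{products}
Let $\cF$ be a commuting family of operators on a normed space of dimension at
most $n$, with $M(\cF)<\infty$. Then
$$
\|T_1\cdots T_m\|\leq D_nM(\cF)^{\ell(n)},\qquad T_1,\ldots,T_m\in\cF,\ m\geq1.
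$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{short} with $\cS_i:=\{T_i^k:\ k\geq0\}$ and a unit vector
$x$. We have $T_1\cdots T_mx\in W$, and every vector in $W_{\ell(n)}$ has norm
at most $M(\cF)^{\ell(n)}$.
\end{proof}

\bigskip

\section{Von Neumann inequalities on finite dimensional normed spaces}

This section contains two estimates for the holomorphic functional calculus.
The first passes from one variable to arbitrarily many. The second derives a
one-variable bound from the Kreiss condition. We need them for general norms,
since the first will be applied to the norm with unit ball $W$.

Let $\DD$ be the open unit disc, and put $\phi_a(z):=(z-a)/(1-\bar az)$ for
$a\in\DD$. If $T=(T_1,\ldots,T_d)$ is a commuting tuple of operators with
spectral radii less than one and $f$ is holomorphic on $\DD^d$, then $f(T)$ is
defined by the Taylor series of $f$. This calculus is multiplicative and is
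compatible with composition by the maps $\phi_a$ in each variable. The space
$\CC^d$ carries the maximum norm throughout the section.

\begin{lemma}\label{local}
Let $V$ be a normed space of dimension $r$, and let $T_1,\ldots,T_d$ be
commuting contractions on $V$ with spectral radii less than $1/2$. Then
$$
\|f(T)\|\leq r(4r^3)^{r-1}\|f\|_\infty,\qquad f\in H^\infty(\DD^d).
$$
\end{lemma}

\begin{proof}
Assume that $\|f\|_\infty\leq1$. Triangularize the operators simultaneously,
and let $b_1,\ldots,b_r\in\frac12\DD^d$ be the successive diagonal entries of
the tuple, with $b_k=(b_{k,1},\ldots,b_{k,d})$. The operator $T_i-b_{k,i}I$
maps the $k$th space of the invariant flag into the preceding one. Hence
\begin{equation}\label{zero}
(T_{i_1}-b_{1,i_1}I)\cdots(T_{i_r}-b_{r,i_r}I)=0,\qquad
i_1,\ldots,i_r\in\{1,\ldots,d\}.
\end{equation}

We expand $f$ as in the Newton form of Kergin interpolation \cite{Ke}. Define
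holomorphic functions $F_k$ on $\DD^d$, with values in the $k$-linear forms on
$\CC^d$, by $F_0:=f$ and
$$
F_k(z)(v_1,\ldots,v_k):=\int_0^1(\partial_{v_k}F_{k-1})
\bigl(b_k+t(z-b_k)\bigr)(v_1,\ldots,v_{k-1})\,dt,\qquad1\leq k\leq r,
$$
where $\partial_v$ is the derivative in the direction $v$. Then
$F_{k-1}(z)=F_{k-1}(b_k)+F_k(z)(\,\cdot\,,\ldots,\,\cdot\,,z-b_k)$. With
$L_k:=F_k(b_{k+1})$, it follows that
\begin{equation}\label{newton}
f(z)=\sum_{k=0}^{r-1}L_k(z-b_1,\ldots,z-b_k)+F_r(z)(z-b_1,\ldots,z-b_r).
\end{equation}
For $k\leq r$, the polydisc $(1-\frac{k}{2r})\DD^d$ is convex and contains all
the points $b_j$. Cauchy's estimate and induction show that
$\|F_k(z)\|\leq(2r)^k$ on this polydisc. In particular, $\|L_k\|\leq(2r)^k$.

By \eqref{zero}, the last term of \eqref{newton} vanishes at $T$. To estimate
the other terms, take an Auerbach basis $e_1,\ldots,e_{r^2}$ of the normed
space of all operators on $V$. Thus the $e_\mu$ and their coordinate
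functionals have norm one. Since $\|T_i-b_{j,i}I\|\leq2$, there are vectors
$c^{j,\mu}\in\CC^d$ of norm at most $2$ such that
$$
T_i-b_{j,i}I=\sum_{\mu=1}^{r^2}c^{j,\mu}_ie_\mu,\qquad i\in\{1,\ldots,d\}.
$$
By multilinearity, the value at $T$ of the $k$th term of \eqref{newton} is
$$
\sum_{\mu_1,\ldots,\mu_k}L_k(c^{1,\mu_1},\ldots,c^{k,\mu_k})\,
e_{\mu_1}\cdots e_{\mu_k}.
$$
Its norm is at most $r^{2k}2^k(2r)^k=(4r^3)^k$. Summing over $k<r$ gives the
lemma.
\end{proof}

\begin{theorem}\label{vn}
Let $T_1,\ldots,T_d$ be commuting operators with spectral radii less than one
on a normed space $V$ of dimension at most $n$. Suppose that
$\|\phi_a(T_i)\|\leq1$ for all $a\in\DD$ and all $i$. Then
$$
\|f(T)\|\leq(2n)^{7n}\|f\|_\infty,\qquad f\in H^\infty(\DD^d).
$$
\end{theorem}

\begin{proof}
We may assume that $\dim V=n$. Write $V=\bigoplus_aV_a$, where $a$ runs over
the joint eigenvalues of $T$ and $V_a$ is the joint generalized eigenspace. We
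use the hyperbolic metric
$$
\beta(a,b):=\max_i\,\operatorname{artanh}|\phi_{a_i}(b_i)|,\qquad a,b\in\DD^d.
$$
Join two joint eigenvalues by an edge if their distance is less than $1/(2n)$,
and call the connected components of this graph {\it clusters}. There are at
most $n$ clusters, and each has diameter less than $1/2$. For a cluster
$\Sigma$, let $E_\Sigma$ be the projection onto
$V_\Sigma:=\bigoplus_{a\in\Sigma}V_a$ along the remaining summands.

Fix $a\in\Sigma$. The restrictions of $\phi_{a_1}(T_1),\ldots,\phi_{a_d}(T_d)$
to $V_\Sigma$ are contractions whose spectral radii are at most
$\tanh(1/2)<1/2$. Lemma \ref{local}, applied to these operators and to
$f\circ(\phi_{a_1}^{-1},\ldots,\phi_{a_d}^{-1})$, gives
\begin{equation}\label{cluster}
\|f(T)|_{V_\Sigma}\|\leq n(4n^3)^{n-1}\|f\|_\infty.
\end{equation}

To bound $E_\Sigma$, we construct one function which separates the clusters.
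Let $\pi=\{a,b\}$ be a pair of joint eigenvalues from different clusters. For
some $i$, the function $g_\pi(z):=\phi_{a_i}(z_i)$ satisfies
$$
|g_\pi(a)-g_\pi(b)|\geq\tanh\frac1{2n}\geq\frac1{4n}.
$$
Put $u:=n^{-2}\sum_\pi\theta_\pi g_\pi$, where the $\theta_\pi$ are independent
and uniformly distributed in $\DD$. There are fewer than $n^2$ pairs, so
$\|u(T)\|\leq1$. Let $\eta:=1/(4n^4)$. Once the other coefficients are fixed,
the inequality $|u(a)-u(b)|<\eta$ confines $\theta_\pi$ to a disc of radius at
most $1/n$. It therefore has probability at most $n^{-2}$. Consequently, we can
fix the coefficients so that $|u(a)-u(b)|\geq\eta$ whenever $a$ and $b$ lie in
different clusters.

The operator $U:=u(T)$ has the single eigenvalue $u(a)$ on $V_a$. Let $\Omega$
be the union of the open discs of radius $\eta/2$ centered at the points
$u(a)$, $a\in\Sigma$. Its boundary has length at most $n\pi\eta$ and stays at
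distance at least $\eta/2$ from the spectrum of $U$. Moreover,
$$
E_\Sigma=\frac1{2\pi i}\int_{\partial\Omega}(\zeta I-U)^{-1}\,d\zeta.
$$
If $\mu_1,\ldots,\mu_n$ are the eigenvalues of $U$ with multiplicities, the
Cayley--Hamilton theorem gives
$$
(\zeta I-U)^{-1}=\sum_{k=0}^{n-1}
\frac{(U-\mu_1I)\cdots(U-\mu_kI)}{(\zeta-\mu_1)\cdots(\zeta-\mu_{k+1})}.
$$
On $\partial\Omega$, the norm of this sum is at most $n(2/\eta)(4/\eta)^{n-1}$.
Hence $\|E_\Sigma\|\leq n^2(16n^4)^{n-1}$. Using \eqref{cluster} and summing
over the clusters, we obtain
$$
\|f(T)\|\leq n^4(64n^7)^{n-1}\|f\|_\infty\leq(2n)^{7n}\|f\|_\infty.
$$
\end{proof}

The next estimate is known, with a better dependence on $n$; see Vitse
\cite{Vi}. What matters here is that it is linear in the Kreiss constant. We
include a short proof.

\begin{lemma}\label{kreiss}
Let $T$ be an operator with spectral radius less than one on a normed space of
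dimension at most $n$, and suppose that $K(\{T\})\leq K$. Then
$$
\|h(T)\|\leq36n^2K\|h\|_\infty,\qquad h\in H^\infty(\DD).
$$
\end{lemma}

\begin{proof}
Assume that $\|h\|_\infty\leq1$. The Schur--Nevanlinna algorithm (see \cite{G})
provides a finite Blaschke product $B$ of degree at most $n$, possibly a
unimodular constant, which agrees with $h$ at the eigenvalues of $T$, counting
multiplicities. Thus $h(T)=B(T)$. Let $dA$ be the normalized area measure on
$\DD$. We have
$$
B(T)=\int_\DD(\zeta^2B)''(\zeta)\,(1-|\zeta|^2)(I-\bar\zeta T)^{-1}\,dA(\zeta),
$$
as one sees by checking the same formula for monomials. Therefore
$\|B(T)\|\leq2K\int_\DD|(\zeta^2B)''|\,dA$.

For $a\in\DD$, we have $\int_\DD|\phi_a'|^2\,dA=1$. Write
$(1-w)^{-3/2}=\sum_kc_kw^k$. Then
$$
c_k^2=\prod_{j=1}^k\left(1+\frac1{2j}\right)^2
\leq\prod_{j=1}^k\frac{2j+1}{2j-1}=2k+1,
$$
and so
$$
\int_\DD|\phi_a''|\,dA=2|a|(1-|a|^2)\sum_{k=0}^\infty\frac{c_k^2|a|^{2k}}{k+1}
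\leq4.
$$
Up to a unimodular constant, $\zeta^2B$ is a product of $m\leq n+2$ functions
$\phi_a$. The Leibniz rule and the Cauchy--Schwarz inequality give
$$
\int_\DD|(\zeta^2B)''|\,dA\leq4m+m(m-1)\leq(n+2)(n+5)\leq18n^2.
$$
\end{proof}

\bigskip

\section{The Kreiss theorem for commuting families}

We now prove the main result and show that its exponent cannot be lowered. With
$D_n$ as in Theorem \ref{short}, set
$$
\Gamma_n:=(2n)^{7n}D_n(36n^2)^{\ell(n)},\qquad C_n:=n\Gamma_n.
$$
Then $C_n\leq(2n)^{cn}$ for an absolute constant $c$.

\begin{theorem}\label{poly}
Let $T_1,\ldots,T_d$ be commuting operators on a normed space of dimension at
most $n$, and suppose that $K:=K(\{T_1,\ldots,T_d\})$ is finite. Then every
polynomial $p$ in $d$ variables satisfies
$$
\|p(T_1,\ldots,T_d)\|\leq\Gamma_nK^{\min\{d,\,\ell(n)\}}\sup_{z\in\TT^d}|p(z)|.
$$
\end{theorem}

\begin{proof}
For $0<t<1$, the Kreiss constant of $tT_i$ is at most $K$. By continuity in
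$t$, it is enough to treat operators with spectral radii less than one. Put
$$
\cS_i:=\{h(T_i):\ h\in H^\infty(\DD),\ \|h\|_\infty\leq1\}.
$$
These are commuting semigroups containing the identity. By Lemma \ref{kreiss},
their elements have norm at most $36n^2K$.

Fix a unit vector $x$ and form the sets $W_k$ and $W$ of Section 1. Give the
linear span of $W$ the norm whose unit ball is $W$. This space is invariant
under each $\cS_i$, and the elements of $\cS_i$ are contractions for the new
norm. Theorem \ref{vn} therefore applies to it. Since $x\in W$, Theorems
\ref{vn} and \ref{short} show that, if $|p|\leq1$ on $\TT^d$, then
$$
p(T_1,\ldots,T_d)x\in(2n)^{7n}W\subset(2n)^{7n}D_nW_{\ell(n)}.
$$
In the original norm, every vector of $W_{\ell(n)}$ has norm at most
$(36n^2K)^{\min\{d,\,\ell(n)\}}$. This gives the inequality.
\end{proof}

We use two standard results on a unital subalgebra $\cP$ of a unital
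$C^*$-algebra $\cC$; see \cite[Chapters 7 and 9]{Pa}. By Paulsen's similarity
theorem, if $\rho:\cP\to B(\cH)$ is a unital completely bounded homomorphism,
then $Y\rho(\cdot)Y^{-1}$ is completely contractive for some invertible $Y$
with $\|Y\|\|Y^{-1}\|=\|\rho\|_{cb}$. By Arveson's dilation theorem, a unital
completely contractive homomorphism from $\cP$ to $B(\cH)$ is the compression
to $\cH$ of a unital $*$-representation of $\cC$ on a larger Hilbert space.

\begin{theorem}\label{main}
For a commuting family $\cF\subset M_n$ with $d\leq\infty$ members, each of the
conditions below implies all the others.
\begin{enumerate}
\item[(i)] $K(\cF)<\infty$.
\item[(ii)] $M(\cF)<\infty$.
\item[(iii)] The semigroup generated by $\cF$ is bounded.
\item[(iv)] $\cF$ is jointly similar to contractions.
\item[(v)] For some invertible $Y\in M_n$, the family $Y\cF Y^{-1}$ has a
unitary dilation.
\end{enumerate}
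When they hold, the matrix in {\rm(v)} can be chosen so that
\begin{equation}\label{bound}
\|Y\|\|Y^{-1}\|\leq C_nK(\cF)^{\min\{d,\,\ell(n)\}}.
\end{equation}
\end{theorem}

\begin{proof}
The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)%
$\Rightarrow$(i) are immediate. Assume (i). Let $\cP\subset C(\TT^\cF)$ be the
unital algebra generated by the coordinate functions $z_T$, $T\in\cF$, and let
$\rho:\cP\to M_n$ be the unital homomorphism with $\rho(z_T)=T$. Each element
of $\cP$ involves finitely many variables, so Theorem \ref{poly} gives
$$
\|\rho\|\leq\Gamma_nK(\cF)^{\min\{d,\,\ell(n)\}}.
$$
Let $S$ be the cyclic shift on $\CC^n$, and write
$\rho(p)=\sum_{j=0}^{n-1}\rho_j(p)S^j$ with diagonal matrices $\rho_j(p)$. Each
$\rho_j$ takes values in a commutative $C^*$-algebra, so
$\|\rho_j\|_{cb}=\|\rho_j\|\leq\|\rho\|$. Hence
\begin{equation}\label{cb}
\|\rho\|_{cb}\leq n\|\rho\|\leq C_nK(\cF)^{\min\{d,\,\ell(n)\}}.
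\end{equation}
Paulsen's theorem provides a matrix $Y$ satisfying \eqref{bound} such that
$Y\rho(\cdot)Y^{-1}$ is completely contractive. By Arveson's theorem, this map
is the compression of a unital $*$-representation $\pi$ of $C(\TT^\cF)$. The
operators $\pi(z_T)$ form a unitary dilation of $Y\cF Y^{-1}$.
\end{proof}

The exponent is optimal even for families of involutions, and even if we ask
only for contractions and replace $K(\cF)$ by the larger constant $M(\cF)$.

\begin{proposition}\label{sharp}
Let $1\leq k\leq\ell(n)$ and $M\geq1$. There are commuting involutions
$T_1,\ldots,T_k\in M_n$, each of norm $M$, with $\|T_1\cdots T_k\|=M^k$. If $Y$
is invertible and every $YT_iY^{-1}$ is a contraction, then
$\|Y\|\|Y^{-1}\|\geq M^k$.
\end{proposition}

\begin{proof}
Identify $\CC^n$ with $(\CC^2)^{\otimes k}\oplus\CC^{n-2^k}$. On the first
summand, let $T_i$ act by
$$
\begin{pmatrix}0&M\\M^{-1}&0\end{pmatrix}
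$$
in the $i$th tensor factor and by the identity in the others. On the second
summand, let $T_i$ be the identity. The first assertion follows from the
multiplicativity of the norm on elementary tensors. If every $YT_iY^{-1}$ is a
contraction, then so is their product, whence
$M^k=\|T_1\cdots T_k\|\leq\|Y\|\|Y^{-1}\|$.
\end{proof}

These families satisfy $K(\cF)\leq M(\cF)=M$. Taking $k=\min\{d,\ell(n)\}$ and
letting $M\to\infty$ shows that no smaller exponent is possible in Corollary
\ref{products}, Theorem \ref{poly}, or Theorem \ref{main}.

We record two consequences. The first is a quantitative form, for commuting
families of matrices, of Sz.-Nagy's theorem \cite{SzN}.

\begin{corollary}
Let $\cF\subset M_n$ be a commuting family of invertible matrices with
$\|T^k\|\leq M$ for all $T\in\cF$ and $k\in\ZZ$. Then there is an invertible
$Y$ with $\|Y\|\|Y^{-1}\|\leq C_nM^{\ell(n)}$ such that $YTY^{-1}$ is unitary
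for all $T\in\cF$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\cF\cup\cF^{-1}$. A contraction with a contractive
inverse is unitary.
\end{proof}

The second concerns common quadratic Lyapunov functions. Narendra and
Balakrishnan \cite{NB} constructed them for finitely many commuting matrices
with eigenvalues in the open left half-plane. Here the family may be infinite
and unbounded, and the eigenvalues may lie on the imaginary axis.

\begin{corollary}
Let $\cG\subset M_n$ be a commuting family with $\|e^{tA}\|\leq M$ for all
$A\in\cG$ and $t\geq0$. Then there is a matrix $Q$ such that
$$
I\leq Q\leq C_n^2M^{2\ell(n)}I\quad\text{ and }\quad
A^*Q+QA\leq0,\qquad A\in\cG.
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\{e^{tA}:\ A\in\cG,\ t\geq0\}$, normalize $Y$ so
that $\|Y^{-1}\|=1$, and put $Q:=Y^*Y$. Then $e^{tA^*}Qe^{tA}\leq Q$ for
$t\geq0$. Differentiate at $t=0$.
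\end{proof}

\bigskip

\section{Joint similarity on infinite dimensional spaces}

Pisier's example \cite{Pi} rules out an extension of Theorem \ref{main} to
arbitrary operators. We give two infinite dimensional settings in which the
Kreiss condition still characterizes joint similarity to contractions. The
first depends on the uniformity of the estimate \eqref{cb}.

\begin{theorem}\label{subhom}
Let $\cC\subset B(\cH)$ be a $C^*$-algebra which contains the identity and
whose irreducible representations have dimension at most $n$. Let
$\cF\subset\cC$ be a commuting family with $K(\cF)<\infty$. Then there is an
invertible $Y\in B(\cH)$ such that $Y\cF Y^{-1}$ has a unitary dilation and
$$
\|Y\|\|Y^{-1}\|\leq C_nK(\cF)^{\ell(n)}.
$$
\end{theorem}

\begin{proof}
Define $\rho:\cP\to\cC$ as in the proof of Theorem \ref{main}, and let $\pi$ be
an irreducible representation of $\cC$. The operators $(I-zT)^{-1}$ belong to
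$\cC$, so $K(\pi(\cF))\leq K(\cF)$. Theorem \ref{poly} and the argument leading
to \eqref{cb} give $\|\pi\circ\rho\|_{cb}\leq C_nK(\cF)^{\ell(n)}$. The direct
sum of the irreducible representations of $\cC$ is faithful, and hence
completely isometric. Therefore $\|\rho\|_{cb}$ satisfies the same bound. Now
apply the theorems of Paulsen and Arveson.
\end{proof}

For example, Theorem \ref{subhom} applies to translation invariant operators on
$\ell^2(\ZZ^s;\CC^n)$, which form an algebra isomorphic to
$M_n(L^\infty(\TT^s))$. Thus commuting constant coefficient difference schemes
which satisfy the Kreiss condition uniformly remain stable under arbitrary
switching between them, with a bound independent of the number of schemes.

In the second setting there is no bound on dimensions. We write $r(T)$ for the
spectral radius of $T$ and $r_e(T)$ for its essential spectral radius.

\begin{theorem}\label{compact}
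Let $\cF\subset B(\cH)$ be a commuting family which is compact in the operator
norm, and suppose that $r_e(T)<1$ for all $T\in\cF$. Then $\cF$ is jointly
similar to contractions if and only if $K(\cF)<\infty$.
\end{theorem}

\begin{proof}
Necessity is clear. Assume that $K(\cF)<\infty$, and let $T\in\cF$. Then
$r(T)\leq1$. Since $r_e(T)<1$, the part of the spectrum of $T$ on the unit
circle consists of finitely many isolated points, and the corresponding Riesz
projection $E_T$ has finite rank, possibly zero. These projections commute with
each other and with $\cF$, and $r(T(I-E_T))<1$. The spectral radius is
subadditive on commuting operators, so
$$
r(S(I-E_T))\leq r(T(I-E_T))+\|S-T\|\|I-E_T\|,\qquad S\in\cF.
$$
By compactness, there are $T_1,\ldots,T_m\in\cF$ and $\tau<1$ such that every
$S\in\cF$ satisfies $r(S(I-E_{T_j}))\leq\tau$ for some $j$. The idempotent
$P:=\prod_j(I-E_{T_j})$ commutes with $\cF$, its kernel $\cH_0$ is finite
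dimensional, and $r(SP)\leq\tau$ for all $S\in\cF$. Put $\cH_1:=P\cH$. Since
$\cH$ is the topological direct sum of $\cH_0$ and $\cH_1$, it is enough to
find on each summand an equivalent Hilbert norm for which $\cF$ consists of
contractions.

On $\cH_0$, Theorem \ref{main} provides such a norm. On $\cH_1$, we use the
several-variable Rota series (see \cite[Section 3]{Po}) for a finite net in
$\cF$. Choose $\sigma\in(\tau,1)$ and $S_1,\ldots,S_d\in\cF$ such that every
member of $\cF$ is within distance $1-\sigma$ of some $S_j$. Put
$A_j:=\sigma^{-1}S_j|_{\cH_1}$ and
$$
|x|^2:=\sum_{k_1,\ldots,k_d\geq0}\|A_1^{k_1}\cdots A_d^{k_d}x\|^2,\qquad
x\in\cH_1.
$$
Because $r(A_j)<1$, the product $\prod_j\sum_k\|A_j^k\|^2$ is finite, and so
$|\cdot|$ is an equivalent Hilbert norm. Shifting the index $k_j$ gives
$|S_jx|\leq\sigma|x|$. Also, $|Rx|\leq\|R\|\,|x|$ for every operator $R$ on
$\cH_1$ which commutes with $A_1,\ldots,A_d$. Hence, if $S\in\cF$ and
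$\|S-S_j\|\leq1-\sigma$, then
$$
|Sx|\leq|S_jx|+|(S-S_j)x|\leq|x|,\qquad x\in\cH_1.
$$
\end{proof}

\begin{corollary}\label{compactops}
Let $\cF$ be a commuting family of compact operators which is relatively
compact in the operator norm and satisfies $M(\cF)<\infty$. Then $\cF$ is
jointly similar to contractions.
\end{corollary}

\begin{proof}
The closure of $\cF$ is a compact commuting family of compact operators with
the same power bound. Apply Theorem \ref{compact}.
\end{proof}

For finite $\cF$, this is the result of \cite{Comp}. Relative compactness
cannot be omitted from Corollary \ref{compactops}, even for operators of rank
one. Let $(e_j)_{j\geq0}$ be an orthonormal basis and put
$$
P_jx:=\langle x,e_j\rangle(e_0+e_j),\qquad j\geq1.
$$
These are idempotents of norm $\sqrt2$ with $P_jP_k=0$ for $j\neq k$, so they
generate a bounded commutative semigroup. If they were all contractions for an
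equivalent Hilbert norm, they would be mutually orthogonal projections for that
norm, and their finite sums would be uniformly bounded. However,
$\|P_1+\cdots+P_m\|\geq\sqrt m$.

\bigskip

\end{document}
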